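# Single-uniprior index coding with several senders: an exact solution for laminar storage and undecidability beyond it

Claude

*Autonomous unpublished manuscript*

**Abstract.** In single-uniprior index coding, each receiver knows one message of its own and requests any set of the others. Ong and Ho found the optimal codelength for one sender. For several senders, Ong, Ho and Lim gave bounds that meet when no two senders share a message, but not in general. We solve every instance in which the sets of senders holding the individual messages form a laminar family. This includes all two-sender instances. We determine the exact codelength for one-bit messages and the whole rate region for messages of arbitrary relative sizes. We then show that the optimal broadcast rate is undecidable for three senders. Among storage patterns that let every sender hold private messages, this gives a dichotomy: the rate is computable in polynomial time for laminar patterns and undecidable for all others.

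## 1. Introduction

### 1.1 The problem

An *instance* consists of a digraph on a set $V$ of $n$ vertices, a finite set of senders, and, for each $v\in V$, a positive integer weight $w_v$ and a nonempty set $S_v$ of senders.

At block length $t$, the message $x_v$ has $tw_v$ bits and is held by the senders in $S_v$. Receiver $v$ knows $x_v$ and wants $x_u$ for every arc $u\to v$. In a *code*, each sender $s$ broadcasts $\ell_s$ bits, an arbitrary function of the messages it holds. The broadcasts together form the *transcript*. Every receiver must recover its requests without error from the transcript and its own message.

Let $\ell^*(t)$ be the least total length $\sum_s\ell_s$. The *broadcast rate* is $\beta=\inf_t\ell^*(t)/t$. The *rate region* is the closure of the set of vectors $(\ell_s/t)_s$ over all codes.

For a finite field $\mathbb F$, define $\beta_{\mathbb F}$ like $\beta$, using symbols from $\mathbb F$ and linear encoders. Repeating a code and converting alphabets shows that $\beta\le\beta_{\mathbb F}$.

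We write $u\preceq v$ if $v$ is reachable from $u$, allowing $u=v$. A *sink component* is a strongly connected component, possibly a single vertex, that no arc leaves. For a vector $y$, put $y(A)=\sum_{a\in A}y_a$.

### 1.2 Previous results

The main theorem of Ong and Ho [1] treats one sender and one-bit messages. In an equivalent form (see [2]), it says
$$\ell^*(1)=n-\#\{\text{sink components}\}.\tag{1}$$

Ong, Ho and Lim [3] extended this to one sender and arbitrary weights. For several senders and unit weights, they proved a lower bound by pruning and appending, and an upper bound by XOR codes on "connecting trees" [2, 3]. These bounds meet when the senders hold disjoint sets of messages, and more generally when the first phase of their algorithm removes all nontrivial sink components. They can be far apart even for two senders, as Section 3 shows.

To my knowledge, these are the best previous results for this problem. Other work on several senders, such as [4, 5], treats special families of instances with unicast demands.

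Undecidability is known for general network coding [6], for entropic and almost multilinear representability of matroids [7], and for membership in the closed entropy cone [8]. Matroids can also be encoded in index coding [9, 10]. Those encodings use receivers that know many messages, so they do not apply to single-uniprior instances.

### 1.3 New results

A family of sets is *laminar* if any two members are nested or disjoint. An instance is laminar if $\{S_v:v\in V\}$ is. Examples include:

- every instance with at most two senders;
- any number of senders with a common core and otherwise private messages;
- senders at the leaves of a tree, each holding the messages placed on its path to the top.

Call $r\in V$ a *root* if $S_v\subseteq S_r$ for all $v\succeq r$. A *packing* is a vector $y\in\mathbb R_{\ge0}^V$ that vanishes off the roots and satisfies
$$\sum_{r\preceq v}y_r\le w_v\qquad(v\in V).\tag{2}$$
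Let $\nu^*$ be the maximum of $y(V)$ over all packings, and $\nu$ the maximum over integral packings.

**Theorem 1.** *For every laminar instance the following hold.*

*(a) A vector $R\ge0$ is in the rate region if and only if some packing $y$ satisfies*
$$R(S_v)\ \ge\sum_{u:\,S_u\subseteq S_v}(w_u-y_u)\qquad(v\in V).\tag{3}$$

*(b) $\beta=w(V)-\nu^*$. For every $t$ we have $t\beta\le\ell^*(t)\le t\beta+n$, and $\ell^*(t)=t\beta$ if $\nu=\nu^*$.*

*(c) If all weights are $1$, then $\ell^*(1)=n-\nu$.*

*In each part, it suffices to use codes in which every transmitted bit is a message bit or the XOR of two message bits.*

The next theorem shows that no effective formula for $\beta$ covers three senders.

**Theorem 2.** *Consider instances with three senders, unit weights, and all $S_v\in\{\{1\},\{1,2\},\{2,3\},\{3\}\}$.*

*(a) No algorithm decides, given such an instance and a rational number $\tau$, whether $\beta=\tau$. This remains true under the promise that either $\beta=\beta_{\mathbb F_2}=\tau$ or $\beta>\tau$.*

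*(b) Some such instance has $\beta<\beta_{\mathbb F}$ for every finite field $\mathbb F$.*

**Corollary 3 (dichotomy).** *Fix a finite set of senders and a family $\mathcal P$ of nonempty sets of senders that contains all singletons. Consider the instances with all $S_v\in\mathcal P$. If $\mathcal P$ is laminar, then $\beta$ is computable in polynomial time. Otherwise it is undecidable whether $\beta$ equals a given rational number, even for unit weights.*

## 2. Two facts about codes

If $u\preceq v$, then $x_u$ is a function of $x_v$ and the transcript, by decoding backwards along a path. The next lemma is a general form of an argument in [2].

**Lemma 4.** *Let $V=A\sqcup B\sqcup D$, where no sender holds both a message of $A$ and a message of $B$. If $u\in A$, $v\in B\cup D$ and $u\preceq v$, then $x_u$ is a function of $x_D$ and the transcript.*

*Proof.* Suppose $x$ and $x'$ have the same transcript and agree on $D$. Put $x''=(x'_A,x_B,x_D)$. Each sender's view of $x''$ equals its view of $x$ or its view of $x'$, so $x''$ has that same transcript. Since $x''_v=x_v$, we get $x''_u=x_u$. That is, $x'_u=x_u$. ∎

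A *polymatroid* is a monotone submodular set function $h$ with $h(\emptyset)=0$. Write $h(A\mid B)=h(A\cup B)-h(B)$. We say that $B$ *determines* $A$ if $h(A\mid B)=0$, and that $A$ and $B$ are *independent* if $h(A\mid B)=h(A)$.

Given a code, let the messages $X_v$ be independent and uniform, and let $C$ be the transcript. The *polymatroid of the code* is
$$h(A)=H(X_A\mid C)/t\qquad(A\subseteq V).$$
For codes over $\mathbb F$, we take logarithms to base $|\mathbb F|$. Clearly $h(v)\le w_v$, and $v$ determines $\{u:u\preceq v\}$.

**Lemma 5.** *For a set $J$ of senders, let $V_J=\{v:S_v\subseteq J\}$. Then*
$$\ell(J)/t\ \ge\ w(V_J)-h(V_J\mid V\setminus V_J).$$
*In particular, the total length is at least $t\,(w(V)-h(V))$.*

*Proof.* Senders outside $J$ hold only messages outside $V_J$. Hence
$$\ell(J)\ge H(C\mid X_{V\setminus V_J})=I(X_{V_J};C\mid X_{V\setminus V_J})=t\,w(V_J)-t\,h(V_J\mid V\setminus V_J).\qquad∎$$

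## 3. Laminar instances

### Proof of Theorem 1

Order $V$ by nonincreasing $|S_v|$, and let $V_{<v}$ be the set of vertices before $v$. We first prove:

$(*)$ *If $v$ is not a root, then in every code $x_v$ is a function of $x_{V_{<v}}$ and the transcript.*

By laminarity, $V$ is partitioned into
$$A=\{z:S_z\subseteq S_v\},\qquad B=\{z:S_z\cap S_v=\emptyset\},\qquad D=\{z:S_z\supsetneq S_v\}.$$
No sender holds messages from both $A$ and $B$. The vertex $v$ lies in $A$. Since it is not a root, it reaches a vertex of $B\cup D$. As $D\subseteq V_{<v}$, Lemma 4 gives $(*)$.

**Converse for (a) and (b).** Let $h$ be the polymatroid of a code, and put $y_v=h(v\mid V_{<v})$. By $(*)$, $y$ vanishes off the roots. The chain rule and submodularity give, for every $U\subseteq V$,
$$h(U\mid V\setminus U)\le y(U)\le h(U).\tag{4}$$
Taking $U=\{r:r\preceq v\}$ gives $y(U)\le h(U)=h(v)\le w_v$. So $y$ is a packing.

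Lemma 5 and (4) give $\ell(J)/t\ge w(V_J)-y(V_J)$ for every set $J$ of senders. With $J=S_v$, this is (3) for $R=(\ell_s/t)_s$. The packings form a compact set, so the condition in (a) passes to limits. With $J$ the set of all senders, we get $\ell^*(t)\ge t(w(V)-\nu^*)$.

**Converse for (c).** Take a code of total length $\ell$ for one-bit messages. Some set $\mathcal X$ of at least $2^{n-\ell}$ message vectors has a common transcript. Call $v$ *free* if, on $\mathcal X$, the bit $x_v$ is not a function of $x_{V_{<v}}$. A member of $\mathcal X$ is determined by its free coordinates, so at least $n-\ell$ vertices are free. By $(*)$, they are all roots.

Suppose two free vertices $r$ and $r'$, with $r$ earlier, reach a common vertex $v$. On $\mathcal X$, the bit $x_r$ is a nonconstant function of the bit $x_v$. Therefore $x_v$ is a function of $x_r$, and hence so is $x_{r'}$. This contradicts the freeness of $r'$. So the indicator vector of the free vertices is an integral packing, and $n-\ell\le\nu$.

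**Achievability.** We use a fractional, star-shaped version of the tree codes of [2, 3]. Fix a packing $y$ and a block length $t$, and put $k_r=\lfloor ty_r\rfloor$. For every root $r$ and every $v\succeq r$, reserve a segment $x_v^r$ of $k_r$ bits in $x_v$. By (2), the segments within each message can be chosen disjoint.

Form a string $\hat x_v$ from $x_v$ as follows. Replace $x_v^r$ by $x_v^r\oplus x_r^r$ for each root $r\preceq v$ other than $v$. If $v$ is a root, delete $x_v^v$. The string $\hat x_v$ has $tw_v-k_v$ bits. Every sender in $S_v$ can compute it, because $S_v\subseteq S_r$ for each root $r\preceq v$.

Suppose all the strings $\hat x_v$ are broadcast. From $x_v$ and $\hat x_v$, receiver $v$ learns $x_r^r$ for every root $r\preceq v$. If $u\to v$, these roots include every root $r\preceq u$. So the receiver recovers $x_u$ from $\hat x_u$.

The total length is $t\,w(V)-k(V)$. Choosing an optimal packing, or an optimal integral packing, completes the proofs of (b) and (c).

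For (a), suppose that (3) holds, and allow sender $s$ to send $\lceil tR_s\rceil+n$ bits. We must assign each bit of $\hat x_u$ to a sender in $S_u$. By (3), the allowances within any $S_v$ cover all the strings $\hat x_u$ with $S_u\subseteq S_v$. By laminarity, any union of sets $S_u$ is the disjoint union of its maximal members. Hence Hall's condition holds, and the assignment exists. Now let $t\to\infty$. ∎

### Special cases

**Disjoint senders.** Suppose every $S_v$ is a singleton. Let $\mathcal K$ be the set of sink components held entirely by one sender. Every root reaches a member of $\mathcal K$, and every vertex of such a member is a root. Applying (2) at a lightest vertex of each member gives
$$\nu^*=\nu=\sum_{K\in\mathcal K}\min_{v\in K}w_v.$$
So Theorem 1 contains formula (1), its weighted extension, and the disjoint-sender theorem of [3].

**Two overlapping senders.** Given an undirected graph $\mathsf H$, build an instance with unit weights as follows. Each vertex of $\mathsf H$ is a message held by both senders. Each edge $e=uv$ gives a message $a_e$ held only by sender 1 and a message $b_e$ held only by sender 2, with arcs $a_e\leftrightarrow b_e$, $u\to a_e$ and $v\to a_e$.

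The roots are the vertices of $\mathsf H$. Condition (2) says that $y_u\le1$ for each vertex and $y_u+y_v\le1$ for each edge. Thus $n-\ell^*(1)$ is the independence number of $\mathsf H$. So with two senders $\ell^*(1)$ is NP-hard to compute, although $\beta$ is given by a linear program of polynomial size.

For $\mathsf H=K_m$ with $m\ge2$, we get $\ell^*(1)=n-1$ and $\beta=n-m/2$. The normalized bounds of [3] hold for every block length and do not depend on it. On these instances they therefore differ by at least $m/2-1$.

## 4. Simulating rank conditions with three senders

### 4.1 Rank systems

Let $\mathbb F$ be a finite field. A polymatroid on a finite set $E$ is *entropic* if it has the form $A\mapsto H(X_A)$ for finite-valued random variables. It is *$\mathbb F$-linear* if it has the form $A\mapsto\operatorname{rank}L_A$, where $L_A=(L_e)_{e\in A}$ and the $L_e$ are linear maps on a finite-dimensional $\mathbb F$-space $W$.

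A limit of positive multiples of such functions is called *almost entropic* or *almost $\mathbb F$-linear*, respectively. By taking direct powers, we can write any almost $\mathbb F$-linear polymatroid as $\lim_{t\to\infty}t^{-1}\operatorname{rank}L_A$, with $W$ and the maps depending on the integer $t$.

Both classes are closed under positive scaling, limits, restriction, grouping of elements, and conditioning $h\mapsto h(\,\cdot\mid D)$. For conditioning in the linear case, restrict the maps to $\ker L_D$. In the entropic case, a conditional entropy function is an average of entropic ones, and the almost entropic polymatroids form a convex cone [11]. In particular, the polymatroid of a code is almost entropic, and that of an $\mathbb F$-linear code is almost $\mathbb F$-linear.

A *rank system* of rank $d\ge1$ on $E$ consists of:

- a list $B_0,\dots,B_k$ of $d$-element subsets of $E$, called *bases*, with $k\ge1$;
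- a list of *bounds* $(A,c)$, where $A\subseteq E$ and $c\in\{0,\dots,d\}$.

The list of bounds is always understood to include $(\emptyset,0)$, $(E,d)$, and $(\{e\},1)$ for all $e\in E$.

A *solution* is a polymatroid $g$ with $g(B_i)=d$ for every basis and $g(A)\le c$ for every bound. In a solution, every subset of a basis has rank equal to its size. A system is *split* if it has exactly two bases and they partition $E$.

Three senders will let us enforce two spanning conditions. We therefore begin by showing that two bases can simulate any number of bases.

### 4.2 Reduction to two bases

**Lemma 6.** *From a rank system $\mathcal R$ one can compute a split system $\mathcal R'$ with the following properties.*

*(i) If $\mathcal R$ has an almost $\mathbb F$-linear solution, then so does $\mathcal R'$.*

*(ii) If $\mathcal R'$ has an almost entropic solution, then so does $\mathcal R$. The same holds for almost $\mathbb F$-linear solutions.*

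*Proof.* The construction imitates the partition of a wheel graph into two spanning trees. Take disjoint "spokes" $Z_i=\{i\}\times B_i$ and new disjoint $d$-element "rim" sets $D_i$, for $0\le i\le k$. Put
$$D=D_0\cup\dots\cup D_k,\qquad Z[A]=\{(i,e):e\in A\cap B_i\}.$$
The system $\mathcal R'$ has rank $N=(k+1)d$ and bases
$$P=Z_0\cup D_1\cup\dots\cup D_k,\qquad Q=D_0\cup Z_1\cup\dots\cup Z_k.$$
Besides the standing bounds, it has the bounds
$$(Z_{i-1}\cup D_i\cup Z_i,\ 2d)\quad\text{for each } i \text{ modulo } k+1,\tag{5}$$
$$(D\cup Z[A],\ kd+c)\quad\text{for each bound }(A,c)\text{ of }\mathcal R.\tag{6}$$

(i) Represent a solution of $\mathcal R$ by maps $L_e$ on spaces $W$, with $t\to\infty$. After factoring out $\ker L_E$, we have $\dim W=dt+o(t)$ and $\dim\ker L_{B_i}=o(t)$.

Work on $W^{k+1}$, with coordinates $z_0,\dots,z_k$. Assign the map $L_ez_i$ to $(i,e)$. Assign the maps $L_e(z_i-z_{i-1})$, for $e\in B_0$, to the $d$ elements of $D_i$. The standing bounds clearly hold in the limit.

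The maps in (5) factor through $(z_{i-1},z_i)$, so their joint rank is at most $2dt+o(t)$. The maps in (6) factor through $(z_1-z_0,\dots,z_k-z_0,L_Az_0)$, so their joint rank is at most $(kd+c)t+o(t)$.

The joint maps of $P$ and of $Q$ are obtained from the invertible changes of variables
$$(z_0,\ z_1-z_0,\ \dots,\ z_k-z_{k-1})\qquad\text{and}\qquad(z_0-z_k,\ z_1,\ \dots,\ z_k)$$
by applying some $L_{B_i}$ to each coordinate. So both have rank $Nt+o(t)$. Dividing all ranks by $t$ and passing to a convergent subsequence gives a solution of $\mathcal R'$.

(ii) Let $f$ solve $\mathcal R'$. We claim that $Z_{i-1}\cup D_i$ determines $Z_i$ for every $i$ modulo $k+1$. By (5), it suffices to show that $f(Z_{i-1}\cup D_i)=2d$.

For $i=0$, this holds because $Z_k\cup D_0\subseteq Q$. For $i=1,\dots,k$, use induction. The set $Z_{i-1}$ has rank $d$ and is determined by $Z_0\cup D_1\cup\dots\cup D_{i-1}$. That set is independent of $D_i$, since they are disjoint subsets of $P$. Hence $Z_{i-1}$ is independent of $D_i$, which proves the claim.

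Going around the cycle, $D\cup Z_i$ determines every spoke, so it has rank $N$. Also $f(D)=kd$: the lower bound comes from $D_1\cup\dots\cup D_k\subseteq P$, and the upper bound from (6) with $A=\emptyset$.

Define $g(A)=f(Z[A]\mid D)$. By (6), $g$ obeys all the bounds of $\mathcal R$. Moreover $g(B_i)\ge f(Z_i\mid D)=d$. So $g$ solves $\mathcal R$. It arises from $f$ by conditioning and grouping, so it lies in the same class as $f$. ∎

### 4.3 The three-sender instance

Fix a split system of rank $N$ with bases $P$ and $Q$. All messages must have the same size, so we first pad the bounds to the common value $N$.

Take new pairs $\Phi_i=\{p_i,q_i\}$ for $0\le i\le N$, and put
$$\Phi=\bigcup_i\Phi_i,\qquad P^+=P\cup\{p_0,\dots,p_N\},\qquad Q^+=Q\cup\{q_0,\dots,q_N\}.$$
Let $\mathcal T$ be the family consisting of the sets
$$\Phi\setminus\Phi_i\quad(0\le i\le N)\qquad\text{and}\qquad A\cup\Phi_1\cup\dots\cup\Phi_{N-c}\quad\text{for each bound }(A,c).$$
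The family $\mathcal T$ contains $P\cup Q$ and covers $P^+\cup Q^+$.

**Lemma 7.** *Let $f$ be a polymatroid on $P^+\cup Q^+$ with $f(T)\le N$ for all $T\in\mathcal T$. Then $f(P^+)$ and $f(Q^+)$ are at most $2N+1$. If both equal $2N+1$, then $f(\,\cdot\mid\Phi)$, restricted to $P\cup Q$, solves the split system.*

*Proof.* Write $f(\Phi)=N+1-\delta$. Then $f(\Phi_i\mid\Phi\setminus\Phi_i)\ge1-\delta$ for each $i$. By the chain rule and submodularity, a union of $j$ pairs has rank at least $j(1-\delta)$. Taking $j=N$ gives $\delta\ge0$. Therefore
$$f(P^+)\le f(\Phi)+f(P\mid\Phi)\le(N+1)+N,$$
and likewise for $Q^+$.

If equality holds in both cases, then $\delta=0$ and $f(P\mid\Phi)=f(Q\mid\Phi)=N$. For each bound $(A,c)$ we then have
$$f(A\mid\Phi)\le f(A\mid\Phi_1\cup\dots\cup\Phi_{N-c})\le N-(N-c)=c.\qquad∎$$

Now define an instance with unit weights. Its vertices are the elements of $P^+\cup Q^+$, together with two new vertices $a_T,b_T$ for each $T\in\mathcal T$. Its arcs are $a_T\to b_T$, $b_T\to a_T$, and $u\to a_T$ for each $u\in T$. The messages are stored as follows.

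| Messages | all $a_T$ | $P^+$ | $Q^+$ | all $b_T$ |
|---|---|---|---|---|
| Senders holding them | $\{1\}$ | $\{1,2\}$ | $\{2,3\}$ | $\{3\}$ |

Let $n$ be the number of vertices, and put $\tau=n-2-1/N$.

**Lemma 8.** *This instance has $\beta\ge\tau$. Moreover:*

*(i) If $\beta=\tau$, then the split system has an almost entropic solution.*

*(ii) If the split system has an almost $\mathbb F$-linear solution, then $\beta=\beta_{\mathbb F}=\tau$.*

*Proof.* Let $h$ be the polymatroid of a code. Apply Lemma 4 with $A=\{a_T:T\in\mathcal T\}$, with $D=P^+$, and with $B$ the remaining vertices. Since $a_T\preceq b_T$, the set $P^+$ determines every $a_T$. Every vertex reaches some $a_T$, so $P^+$ determines $V$. Symmetrically, $Q^+$ determines $V$. Also, $a_T$ determines $T$. Thus
$$h(P^+)=h(Q^+)=h(V),\qquad h(T)\le1\quad(T\in\mathcal T).\tag{7}$$
Lemma 7, applied to $Nh$, gives $h(V)\le2+1/N$. Lemma 5 then gives $\beta\ge\tau$.

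(i) Take codes whose rates tend to $\tau$, and let $h$ be a subsequential limit of their polymatroids. It is almost entropic and satisfies (7). By Lemma 5 and the bound just proved, $h(V)=2+1/N$. Now apply the equality case of Lemma 7 to $Nh$.

(ii) Represent the solution by maps $L_u$ on spaces $W$, with $t\to\infty$, and factor out their common kernel. Then $\dim W=Nt+o(t)$, and $\ker L_P$ and $\ker L_Q$ have dimension $o(t)$. Pass to a complement of $\ker L_P$, and within it to a complement of its intersection with $\ker L_Q$. This gives a subspace $W_0$ of codimension $o(t)$ on which both $L_P$ and $L_Q$ are injective.

Put $W'=W_0\oplus(\mathbb F^t)^{N+1}$. Let the old maps act on the summand $W_0$. Let $L_{p_i}=L_{q_i}$ be the projection onto the $i$th new summand. Then $L_{P^+}$ and $L_{Q^+}$ are injective, and
$$\dim W'=(2N+1)t+o(t),\qquad t':=\max_{T\in\mathcal T}\operatorname{rank}L_T=Nt+o(t).$$

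By embedding its image, regard each $L_u$ as a map into $\mathbb F^{t'}$. For each $T$, choose a map $L_{a_T}=L_{b_T}:W'\to\mathbb F^{t'}$ with the same kernel as $L_T$. Then
$$\ker L_v\subseteq\ker L_u\quad\text{for every arc }u\to v.\tag{8}$$

Let $\Lambda_P$ and $\Lambda_Q$ be linear left inverses of $L_{P^+}$ and $L_{Q^+}$. For messages in $\mathbb F^{t'}$, use the following code.

- Sender 1 sends $x_{a_T}-L_{a_T}\Lambda_Px_{P^+}$ for every $T$.
- Sender 2 sends the coset of $x_{P^+\cup Q^+}$ modulo the image of $L_{P^+\cup Q^+}$.
- Sender 3 sends $x_{b_T}-L_{b_T}\Lambda_Qx_{Q^+}$ for every $T$.

A message vector has zero transcript exactly when it equals $(L_vz)_{v\in V}$ for some $z\in W'$. By (8), two message vectors that have the same transcript and agree at $v$ also agree at each $u$ with $u\to v$. So every receiver can decode.

The total length is $nt'-\dim W'$, so the rate tends to $n-(2N+1)/N=\tau$. Hence $\tau\le\beta\le\beta_{\mathbb F}\le\tau$. ∎

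## 5. Rank systems from the word problem

We use Kharlampovich's theorem [12]: *there is a finitely presented solvable group $\Gamma$ with undecidable word problem.* By adding inverses of the generators, fix a finite monoid presentation of $\Gamma$ in which every relation has the form $r=1$.

**Proposition 9.** *From a nonempty word $\omega$ one can compute a rank system with the following properties. If $\omega\ne1$ in $\Gamma$, it has an almost $\mathbb F_2$-linear solution. If $\omega=1$ in $\Gamma$, it has no almost entropic solution.*

This is a variant of results of Kühne and Yashfe [7] and Yashfe [8]. The idea of encoding such a group by a partial Dowling geometry is theirs. Yashfe treats the almost entropic case using the copy lemma and a Desargues-type theorem. We give a full proof of the form we need, with repeated copying in place of the Desargues theorem.

### 5.1 The system

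Let $\varepsilon$ be the empty word. Let $\Sigma$ be a finite prefix-closed set of words containing $\varepsilon$, all letters, all relators, and $\omega$. Let $\Delta$ consist of the triples $(a,b,c)\in\Sigma^3$ with $ab=c$ as words, together with $(r,\varepsilon,\varepsilon)$ for each relator $r$. Every triple in $\Delta$ satisfies $ab=c$ in $\Gamma$.

The ground set consists of one element $\xi$ and the following disjoint two-element blocks:

- *vertices* $v_1,v_2,v_3$;
- *edges* $s_{ij}$, for $s\in\Sigma$ and distinct $i,j\in\{1,2,3\}$.

Let $\eta$ be the first element of $\omega_{12}$. The rank is $6$. With $(i,j,k)$ ranging over the permutations of $(1,2,3)$ and $s$ over $\Sigma$, the bases are
$$v_1\cup v_2\cup v_3,\qquad s_{ij}\cup v_i\cup v_k,\qquad s_{ij}\cup v_j\cup v_k,\qquad v_3\cup\varepsilon_{12}\cup\{\eta,\xi\}.$$
Besides the standing bounds, we impose
$$(v_i\cup v_j\cup s_{ij},\,4)\quad\text{for }s\in\Sigma,\qquad(a_{ij}\cup b_{jk}\cup c_{ik},\,4)\quad\text{for }(a,b,c)\in\Delta.\tag{9}$$

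### 5.2 A solution when $\omega\neq1$

Solvable groups are amenable, so $\Gamma$ has right Følner sets. On such a set, extend each partially defined map $x\mapsto xs$ to a permutation. Taking an even number of disjoint copies, we obtain sets $\Omega$ of size $2t\to\infty$ and permutations $\pi_s$ of $\Omega$, for $s\in\Sigma$, such that:

- $\pi_\varepsilon$ is the identity;
- for $(a,b,c)\in\Delta$, the maps $\pi_b\circ\pi_a$ and $\pi_c$ agree at all but $o(t)$ points;
- $\pi_\omega$ has $o(t)$ fixed points.

The permutation $\pi_\omega$ has at most $t$ cycles of length at least two. So we can split $\Omega$ into halves $\Omega_1,\Omega_2$ of size $t$, with $\Omega_2$ meeting each of these cycles.

Let $W$ be the space of triples $(\phi_1,\phi_2,\phi_3)$ of functions $\Omega\to\mathbb F_2$. Assign $\phi_i$ to the block $v_i$, and $\phi_i-\phi_j\circ\pi_s$ to the block $s_{ij}$. The two elements of a block receive the restrictions to $\Omega_1$ and to $\Omega_2$, respectively.

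The bases of the first three kinds have rank $6t=\dim W$. The sets in the first family of (9) have rank $4t$. For $(a,b,c)\in\Delta$, the function
$$(\phi_i-\phi_j\circ\pi_a)+(\phi_j-\phi_k\circ\pi_b)\circ\pi_a$$
agrees with $\phi_i-\phi_k\circ\pi_c$ outside a fixed set of $o(t)$ coordinates. So the sets in the second family of (9) have rank at most $4t+o(t)$.

It remains to treat the last basis. The common kernel of $v_3$ and $\varepsilon_{12}$ is given by $\phi_3=0$ and $\phi_1=\phi_2$, and has dimension $2t$. On it, $\eta$ consists of the functionals $\phi_2(x)-\phi_2(\pi_\omega x)$ for $x\in\Omega_1$. After we discard the fixed points, the pairs $\{x,\pi_\omega x\}$ are the distinct edges of a forest, so the corresponding functionals are linearly independent. Thus $v_3\cup\varepsilon_{12}\cup\{\eta\}$ has rank $5t-o(t)$. Assign to $\xi$ a further $t+o(t)$ functionals that raise this rank to $6t$.

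Dividing all ranks by $t$ and passing to a convergent subsequence gives a solution.

### 5.3 No solution when $\omega=1$

Suppose that $\omega=1$ in $\Gamma$ and that $g$ is an almost entropic solution. The last basis gives $g(\eta\mid\varepsilon_{12})=1$. We obtain a contradiction by showing that $\varepsilon_{12}$ determines $\omega_{12}$.

**Step 1: rewriting walks.** A *walk* is a nonempty string of edge symbols in which the second index of each symbol is the first index of the next. A *move* replaces a substring $a_{ij}b_{jk}$ by $c_{ik}$, or conversely, where $(a,b,c)\in\Delta$ and $i,j,k$ are distinct. Write $\sim$ for equivalence under moves. We claim that
$$\omega_{12}\sim\varepsilon_{12}.\tag{10}$$

For distinct $i,j,k$ and $s\in\Sigma$, we have
$$s_{ij}\varepsilon_{jk}\sim s_{ik}\sim\varepsilon_{ij}s_{jk}.\tag{11}$$
Hence $\varepsilon_{ij}\varepsilon_{ji}\sim\varepsilon_{ik}\varepsilon_{kj}\varepsilon_{ji}\sim\varepsilon_{ik}\varepsilon_{ki}$. Call this common class $\varepsilon_{ii}$. These classes act as identities, because
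$$s_{ij}\varepsilon_{jk}\varepsilon_{kj}\sim s_{ik}\varepsilon_{kj}\sim s_{ij},\qquad \varepsilon_{ik}\varepsilon_{ki}s_{ij}\sim\varepsilon_{ik}s_{kj}\sim s_{ij}.$$
It follows that $\varepsilon_{ij}\varepsilon_{jk}\sim\varepsilon_{ik}$ for all indices, distinct or not. It also follows that the classes of walks from $1$ to $1$ form a monoid $M$.

Define $[s]=\varepsilon_{1i}s_{ij}\varepsilon_{j1}\in M$. By (11), this class is unchanged when $i$ or $j$ is replaced by the third index. Such replacements connect all six ordered pairs, so $[s]$ does not depend on $(i,j)$. The class $[\varepsilon]$ is the identity. Computing with $a_{12}$, $b_{23}$ and $c_{13}$ shows that $[a][b]=[c]$ for $(a,b,c)\in\Delta$.

Extend $s\mapsto[s]$ from the letters to a homomorphism from the free monoid to $M$. Since $\Sigma$ is prefix-closed, this homomorphism sends every $s\in\Sigma$ to $[s]$. It sends each relator to the identity, so it factors through $\Gamma$. Thus $[\omega]=[\varepsilon]$. Multiplying on the right by $\varepsilon_{12}$ gives (10).

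**Step 2: copying vertices.** We use the copy lemma of Zhang and Yeung [13] in the following form. An almost entropic polymatroid $f$ on $A\sqcup D$ has an almost entropic extension to $A\sqcup A'\sqcup D$ in which $A'\cup D$ is a copy of $A\cup D$, with $D$ fixed, and
$$f(A'\mid A\cup D)=f(A'\mid D).$$
For random variables, this is obtained by resampling $X_A$ independently given $X_D$. The general case follows by taking a subsequential limit.

Define an *expansion* to be an almost entropic polymatroid $f$ of the following kind. Its ground set consists of vertex blocks coloured $1,2,3$, including each $v_i$ with colour $i$, and an edge block $s_{xy}$ for each $s\in\Sigma$ and each ordered pair $x,y$ of differently coloured vertices. It must satisfy two conditions:

1. Every vertex has rank $2$ conditioned on all the other vertices.
2. On any three vertices of different colours, together with the edges between them, $f$ agrees with $g$ under the identification given by the colours.

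The restriction of $g$ that omits $\xi$ is an expansion. Every expansion has the following three properties.

**(F1)** *Each of $x,y,s_{xy}$ has rank $2$, and any two of them determine the third.* Indeed, by the choice of bases any two have joint rank $4$, and by (9) all three have joint rank at most $4$.

**(F2)** *Let $D_z$ consist of all vertices other than $z$ and all edges not incident with $z$. Then $f(z\mid D_z)=2$, and each edge incident with $z$ is independent of $D_z$.* The first claim follows from condition 1, since the vertices other than $z$ determine $D_z$ by (F1). An edge incident with $z$, together with $D_z$, determines $z$. So its rank given $D_z$ is $2$, which is its full rank.

**(F3)** *If $(a,b,c)\in\Delta$ and $x,z,y$ have different colours, then any two of $a_{xz},b_{zy},c_{xy}$ determine the third.* Any two are independent by (F2), so they have joint rank $4$. All three have joint rank at most $4$ by (9).

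Given an expansion and a vertex $z$, apply the copy lemma with $D=D_z$ and with $A$ consisting of $z$ and its incident edges. This adds a vertex $z'$ of the same colour as $z$, together with all its edges. Condition 2 is preserved, because no triple of differently coloured vertices contains both $z$ and $z'$. Also
$$f(z'\mid A\cup D_z)=f(z'\mid D_z)=f(z\mid D_z)=2.$$
So the joint rank of the vertices increases by $2$, and condition 1 is preserved. Hence there are expansions with arbitrarily many vertices of each colour.

**Step 3: lifting the moves.** Fix a sequence of moves that proves (10). Take an expansion in which the number of vertices of each colour exceeds the number of moves. We lift each walk in the sequence to a path from $v_1$ to $v_2$ with distinct vertices and with the same colours and labels. We maintain the invariant that the edges of the path determine $\omega_{12}$. This holds for the first path, which is $\omega_{12}$ itself.

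Suppose a move replaces one symbol by two. Replace the corresponding edge $c_{xy}$ by $a_{xz},b_{zy}$, where $z$ is an unused vertex of the third colour. The new edges determine the old one by (F3), so the invariant persists.

Suppose a move replaces two symbols by one. Replace the corresponding edges $a_{xz},b_{zy}$ by $c_{xy}$, and let $Y$ be the union of the edges of the new path. By (F3), $Y\cup a_{xz}$ determines all edges of the old path. Hence
$$f(\omega_{12}\mid Y\cup a_{xz})=0.$$
The vertex $z$ was an interior vertex of the old path, so $Y\cup\omega_{12}\subseteq D_z$. By (F2), $a_{xz}$ is independent of $Y\cup\omega_{12}$. Therefore $f(\omega_{12}\mid Y)=f(\omega_{12}\mid Y\cup a_{xz})=0$.

The final path is the single edge $\varepsilon_{12}$. So $g(\omega_{12}\mid\varepsilon_{12})=0$, which is the required contradiction. This proves Proposition 9. ∎

## 6. Proofs of Theorem 2 and Corollary 3

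**Proof of Theorem 2(a).** Given a nonempty word $\omega$, apply Proposition 9, then Lemma 6, then the construction of Section 4.3. This computes an instance of the required form and a rational number $\tau$.

If $\omega\ne1$, then Lemmas 6(i) and 8(ii) give $\beta=\beta_{\mathbb F_2}=\tau$. If $\omega=1$, then by Lemma 6(ii) the split system has no almost entropic solution, so Lemma 8 gives $\beta>\tau$. An algorithm distinguishing these cases would solve the word problem of $\Gamma$. ∎

**Proof of Theorem 2(b).** We combine the Fano and non-Fano matroids, following Dougherty, Freiling and Zeger [14]. The Fano matroid is $\mathbb F_2$-linear and the non-Fano matroid is $\mathbb F_3$-linear.

Blasiak, Kleinberg and Lubetzky [10, Section 6] prove two homogeneous linear rank inequalities. One holds for all linear polymatroids in odd characteristic and fails for the Fano matroid. The other holds in characteristic two and fails for the non-Fano matroid. Both pass to scaled limits. So there is no finite field $\mathbb F$ for which both matroids are almost $\mathbb F$-linear.

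Associate with a matroid, with rank function $\rho$, the rank system consisting of all its bases and all the bounds $(A,\rho(A))$. Its only solution is $\rho$. Indeed, every $A$ contains a subset of a basis of size $\rho(A)$, which forces $g(A)\ge\rho(A)$.

Apply Lemma 6 and Section 4.3 to the two matroids, and use subscripts $1,2$ for the results. Take the disjoint union of the two instances, with the same three senders. Coding the two parts separately gives $\beta\le\tau_1+\tau_2$, by Lemmas 6(i) and 8(ii).

For any code for the union, the proof of (7) and Lemma 7 give
$$h(V)=h(P_1^+\cup P_2^+)\le h(P_1^+)+h(P_2^+)\le(2+1/N_1)+(2+1/N_2),$$
and the same holds with $Q$ in place of $P$.

Suppose that $\beta_{\mathbb F}\le\tau_1+\tau_2$. By Lemma 5, some almost $\mathbb F$-linear limit $h$ of polymatroids of codes has equality throughout. Lemma 7 then gives almost $\mathbb F$-linear solutions of both split systems. By Lemma 6(ii), both matroids are almost $\mathbb F$-linear, a contradiction. Hence $\beta_{\mathbb F}>\tau_1+\tau_2\ge\beta$. ∎

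**Proof of Corollary 3.** If $\mathcal P$ is laminar, Theorem 1(b) gives $\beta$ by a reachability computation and the linear program (2).

Otherwise, some $J,J'\in\mathcal P$ intersect without being nested. Choose
$$s_1\in J\setminus J',\qquad s_2\in J\cap J',\qquad s_3\in J'\setminus J.$$
In an instance from Theorem 2, replace the storage sets $\{1\},\{1,2\},\{2,3\},\{3\}$ by $\{s_1\},J,J',\{s_3\}$, respectively. All four belong to $\mathcal P$.

Sender $s_i$ now holds exactly what sender $i$ held. Every other sender holds a subset of the messages of $s_2$, so $s_2$ can make its transmissions instead. Thus $\beta$ is unchanged, and Theorem 2(a) applies. ∎
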